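# Optimal frequency control under arbitrary loss and delay of messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed averaging integral frequency control when the two directions of a communication link can fail independently. Under a mild asymmetry condition on the grid, we prove that an attacker who only blocks messages can destabilise the closed loop for every choice of gains, and can drive it from an arbitrarily small deviation to the transfer limit of a line. We then modify the controller so that it dissipates energy under every pattern of loss, delay, reordering and replay. For all gains, the modified loop has an invariant region and a disturbance gain that do not depend on the communication, and its error decays exponentially in the number of completed communication rounds.

## 1 Introduction

The frequency of an AC grid stays at its nominal value only while generation matches demand. Secondary control restores this balance after a change in load, and should do so at least cost. As generation moves to many small units, it becomes attractive to give this task to local controllers that exchange messages with a few neighbours.

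The standard scheme of this kind is distributed averaging integral (DAI) control. Each unit integrates its frequency error and averages its marginal cost with those of its neighbours. With perfect communication, the closed loop is stable for all gains. With no communication it is still stable, although the dispatch is no longer optimal.

It is tempting to conclude that a faulty network can cost time and efficiency but cannot endanger the grid, at least when the gains are chosen with care. We show that this is false, and then show how to change the controller so that it becomes true.

### 1.1 Literature review

DAI control goes back to Simpson-Porco et al. (2013) and Andreasson et al. (2014). Zhao et al. (2015) and Trip et al. (2016) proved its stability for the nonlinear swing equations, with the shifted energy function that we also use.

Our starting point is Weitenberg et al. (2018), who made this function strict and obtained exponential convergence. They showed that convergence survives denial of service (DoS) when the fraction of time under attack is below a threshold set by their Lyapunov function. They regard the simultaneous failure of all links as the worst case, and name partial failures and delays as subjects for further study.

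Other work relaxes the assumptions on the network in several ways. Schiffer et al. (2017) allow bounded time-varying delays and switching among connected undirected graphs, subject to matrix inequalities that tie the gains to the delay bound. For constant delays, Koerts et al. (2021) and Li et al. (2022) obtain delay-independent stability from the scattering transformation of Anderson and Spong (1989). Simpson-Porco (2020) proves that sufficiently slow DAI control is stable on a fixed directed graph with a globally reachable node. Zholbaryssov and Domínguez-García (2018) design controllers for time-varying directed graphs from the subgradient-push algorithm. Danzi et al. (2016) show that jamming a few units can compromise the secondary control of a DC microgrid.

We know of no earlier attack on DAI control that succeeds for all gains. Nor do we know of a frequency controller that is stable and exactly optimal for all gains under arbitrary loss and unbounded time-varying delay.

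Several of our tools have precedents. Messages that carry weight appear in push-sum averaging (Kempe et al., 2003), and Hadjicostis et al. (2016) treat undelivered messages as virtual nodes. Our sequence numbers follow Stenning (1976). Proposition 1 adapts the divergence mechanism of Chazan and Miranker (1969). Lemma 6 is modelled on displacement estimates for products of projections (Kirchheim et al., 2009; Güntürk and Thao, 2019). The induction in Lemma 7 is modelled on boundedness proofs for such products (Meshulam, 1996; Bauschke and Tung, 2026).

### 1.2 Main contribution

The first contribution is that no tuning makes DAI control safe against message loss. An attacker who neither forges nor delays anything can bring a line arbitrarily close to its transfer limit. This is possible from every initial state in the usual energy region at which communication has any effect (Theorem 1). Letting a few messages through is therefore far worse than blocking all of them. A fixed periodic loss pattern already causes exponential instability, even with a long interval of perfect communication in every period (Theorem 2).

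The second contribution is a controller without this weakness. It uses the same measurements and links as DAI control, and adds one counter to each message. It needs no synchronised clocks, delay bounds or grid parameters. Under every behaviour of the network it keeps the angles secure and restores the frequency. It reaches the optimal dispatch whenever the links that keep working form a connected graph (Theorem 3). Its gain from small load fluctuations is bounded independently of the network (Theorem 4).

Section 2 introduces the model. Section 3 constructs the attacks, and Section 4 presents and analyses the new controller. Section 5 applies the results to the case study of Weitenberg et al. (2018), and Section 6 concludes.

### 1.3 Notation

We write $\mathbf 1$ for the vector of ones, $\mathbf e_i$ for the unit vectors, $|\cdot|$ for the Euclidean norm, and $\Pi=I-\frac1n\mathbf 1\mathbf 1^\top$. Inequalities between vectors hold entrywise. We use the following standard fact about M-matrices. If $H$ is the Laplacian of a connected graph with positive weights, and $K\neq0$ is diagonal and nonnegative, then $H+K$ is invertible and all entries of its inverse are positive.

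## 2 Setting

We use the model of Weitenberg et al. (2018). There are $n$ buses, joined by lossless *lines* into a connected grid, with dynamics

$$
\dot\theta=\omega,\qquad M\dot\omega=-D\omega-\nabla U(\theta)+u-P,\qquad U(\theta)=-\sum_{\text{lines }ij}\gamma_{ij}\cos(\theta_i-\theta_j). \tag{1}
$$

Here $\theta\in\mathbb R^n$ contains the angles, $\omega$ the frequency deviations, $u$ the controlled generation and $P$ the unknown constant demand. The matrices $M$ and $D$ are diagonal, and $D_i,\gamma_{ij}>0$. Generator buses have $M_i>0$, and $\omega_G$ collects their frequencies. Load buses have $M_i=0$, so that (1) determines their frequencies algebraically.

Let $\mathcal S$ be the set of *secure* angles, those with $|\theta_i-\theta_j|<\pi/2$ on every line. Let $\mathcal S_\rho$ be the subset where these differences are at most $\pi/2-\rho$. Both sets are convex. On $\mathcal S$, the Hessian $H(\theta)=\nabla^2U(\theta)$ is a Laplacian of the grid with positive weights.

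### 2.1 Control goal

The goal is to drive $\omega$ to zero while minimising $\frac12u^\top Qu$ subject to $\mathbf 1^\top(u-P)=0$, where $Q=\operatorname{diag}(q_i)$ and $q_i>0$. We call the marginal costs $\lambda=Qu$ *prices*. A balanced dispatch is optimal exactly when all prices agree. Their common value is then $\bar\lambda=\mathbf 1^\top P/\mathbf 1^\top Q^{-1}\mathbf 1$. The following is assumed throughout.

**Assumption 1 (Feasibility).** There is $\bar\theta\in\mathcal S$ with $\nabla U(\bar\theta)=\bar\lambda Q^{-1}\mathbf 1-P$.

The state is $x=(\theta,\omega_G,\lambda)$ and the optimum is $\bar x=(\bar\theta,0,\bar\lambda\mathbf 1)$. Since a common rotation of the angles has no physical effect, we measure errors by $\|x\|^2=|\Pi\theta|^2+|\omega_G|^2+|\lambda|^2$.

### 2.2 Averaging over unreliable links

The controllers communicate over a connected undirected graph with $m$ edges, called *links*. Each link $ij$ consists of two *channels*, $j\to i$ and $i\to j$. The DAI controller is

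$$
T_i\dot\lambda_i=-\frac{\omega_i}{q_i}+\sum_ja_{ij}\sigma_{ij}(t)(\lambda_j-\lambda_i),\qquad u_i=\frac{\lambda_i}{q_i}. \tag{2}
$$

The *gains* are $T_i>0$ and, on each link, $a_{ij}=a_{ji}>0$. All other $a_{ij}$ vanish. We put $T=\operatorname{diag}(T_i)$ and $K=T^{-1}Q^{-2}$. The *schedule* $\sigma$ is piecewise constant, with $\sigma_{ij}=1$ when $j\to i$ is open and $\sigma_{ij}=0$ otherwise. Weitenberg et al. (2018) treat $T=Q^{-1}$ with all channels opening and closing together.

For a set $F$ of links, *mode $F$* means that the links in $F$ are open in both directions and all others are closed. Mode $\emptyset$ is the *silent mode*.

It is useful to introduce the *offsets* $r_i=T_i\lambda_i+\theta_i/q_i$. They satisfy

$$
\dot r_i=\sum_ja_{ij}\sigma_{ij}(t)(\lambda_j-\lambda_i), \tag{3}
$$

so an offset changes only while its bus is receiving. The *$F$-sums* of a state are the sums of its offsets over the connected components of the graph $(\{1,\dots,n\},F)$. They are conserved in mode $F$.

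### 2.3 Rest states and energy

A *rest state* is a state $x^*=(\theta^*,0,\lambda^*)$ with $\theta^*\in\mathcal S$ and $\nabla U(\theta^*)=Q^{-1}\lambda^*-P$. It is an *$F$-rest state* if its prices agree across every link in $F$. The energy relative to $x^*$ is

$$
\begin{aligned}
W(x|x^*)={}&U(\theta)-U(\theta^*)-\nabla U(\theta^*)^\top(\theta-\theta^*)\\
&+\tfrac12\omega^\top M\omega+\tfrac12(\lambda-\lambda^*)^\top T(\lambda-\lambda^*).
\end{aligned}
$$

Differentiating along (1), (2) gives

$$
\dot W=-\omega^\top D\omega+(\lambda-\lambda^*)^\top\dot r. \tag{4}
$$

Let $c(x^*)>0$ be the minimum of $W(\cdot|x^*)$ over the states with $\theta\in\partial\mathcal S$. Define the open set

$$
\Omega(x^*)=\{x:\theta\in\mathcal S,\ W(x|x^*)<c(x^*)\}.
$$

We abbreviate $\bar c=c(\bar x)$ and $\Omega=\Omega(\bar x)$. The set $\Omega$ is the usual estimate of the region of attraction under perfect communication.

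**Lemma 1 (Settling).**

1. An $F$-rest state is determined by its $F$-sums.
2. Let $x^*$ be an $F$-rest state. In mode $F$, every solution that starts in $\Omega(x^*)$ stays there and converges to an $F$-rest state in $\Omega(x^*)$.
3. The offsets $r$ of rest states form an open set, and the rest state $X(r)$ with offsets $r$ depends smoothly on $r$.

The proof is in the Appendix. Linearising at $\bar x$ amounts to replacing $U$ by its second-order Taylor polynomial. The lemma and its proof hold for the linearised system, with $\mathcal S=\mathbb R^n$ and with $\Omega(x^*)$ the whole state space.

## 3 Instability under one-way DoS

Two buses with equal prices cannot move each other's offsets. However, a small push at a third bus travels through the grid and reaches them differently, so their prices separate for a moment. If only the lower one then hears the other, its offset rises permanently. We show that this effect can be accumulated until a line reaches its limit.

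### 3.1 A ratchet

Give generator buses order 2 and load buses order 1. Let $\ell_{ij}$ be the least total order of the buses on a path of lines from $i$ to $j$, both ends included.

**Assumption 2 (Asymmetry).** The buses can be numbered so that $12$, $23$ and $34$ are links and one of the following holds:

- (a) $\ell_{13}\neq\ell_{23}$;
- (b) all buses are generators, $13$ and $23$ are lines, and $D_1/M_1\neq D_2/M_2$.

**Remark 1 (Scope).** The assumption does not involve the gains, costs or demand. Suppose that all buses are generators and that the links coincide with the lines. Then (a) holds for every connected graph other than a star or a complete graph, since every such graph has an induced two-edge path that can be extended at one end. Case (b) is meant for Kron-reduced grids, which are typically complete.

Linearise the silent mode at a rest state, and perturb only $\lambda_3(0)$, by one unit. Let $y(t)$ be the resulting perturbation of $\lambda_1-\lambda_2$. We call the rest state *sensitive* if $y\not\equiv0$.

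**Lemma 2.** Under Assumption 2, every rest state is sensitive, for all gains.

This lemma is also proved in the Appendix.

A *manoeuvre* consists of a schedule of finite duration, followed by passage to the limit $t\to\infty$ in some mode $F$. We write $x\leadsto x'$ if finitely many manoeuvres lead from $x$ to $x'$. In that case a single finite schedule steers $x$ arbitrarily close to $x'$. To see this, truncate the infinite waits, starting with the last, and use continuous dependence on initial conditions. Below, "opening" a channel means that all other channels are closed.

Let $\Sigma$ be the set of rest states with

$$
\lambda_1=\lambda_2>\lambda_3>\lambda_4\qquad\text{or}\qquad\lambda_1=\lambda_2<\lambda_3<\lambda_4 .
$$

**Lemma 3 (Ratchet).** Let $12$, $23$ and $34$ be links. Suppose that $x$ and $x'$ are joined by a continuous path of sensitive states in $\Sigma$ along which $r_4,\dots,r_n$ are constant. Then $x\leadsto x'$, with all waits in the silent mode.

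*Proof.* Fix a point $x^0=X(r^0)$ on the path. We treat the case $\lambda_2>\lambda_3>\lambda_4$; the other follows by reversing signs. We shall find $\delta>0$ such that any two states $X(r)$ with

$$
|r_i-r_i^0|<\delta\quad(i\le3),\qquad r_i=r_i^0\quad(i\ge4) \tag{5}
$$

can be reached from each other. Since the path is compact and connected, this proves the lemma.

*Moving $r_3$.* Choose a ball $B\subset\Omega(x^0)$ around $x^0$ on which $\lambda_2-\lambda_3$ and $\lambda_3-\lambda_4$ exceed a positive constant. By (3), opening $2\to3$ in $B$ raises $r_3$ and opening $4\to3$ lowers it. In both cases the speed is bounded below, and no other offset changes.

The vector fields are bounded on $B$. Hence there are a smaller ball $B'$ and $\eta>0$ such that, from any point of $B'$, we can give $r_3$ any value within $\eta$ of $r_3^0$ without leaving $B$. By Lemma 1, the silent mode then leads to the rest state with the resulting offsets.

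*Separating the two prices.* Fix $t_0$ with $y(t_0)\neq0$. Starting at $x^0$, open either $2\to3$ or $4\to3$ for a time $\epsilon$. Up to $O(\epsilon^2)$, this changes only $\lambda_3$, by $c_+\epsilon$ or $-c_-\epsilon$ respectively, where $c_\pm>0$. After a further time $t_0$ in the silent mode, the state $x^\pm$ is within $O(\epsilon)$ of $x^0$ and satisfies

$$
\lambda_1-\lambda_2=\pm c_\pm\epsilon\,y(t_0)+O(\epsilon^2).
$$

Fix $\epsilon$ so small that $x^\pm$ lie in the interior of $B'$ and these two differences have strictly opposite signs.

*Moving $r_1$ and $r_2$.* Opening $2\to1$ raises $r_1$ near one of the states $x^\pm$ and lowers it near the other, at a speed bounded below. The same holds for $1\to2$ and $r_2$.

If $\delta\in(0,\eta)$ is small, the two pulses above take every state (5) as close as we wish to $x^\pm$. We can then change $r_1$ or $r_2$ by any prescribed amount of modulus below $2\delta$ while staying in $B'$. Afterwards we restore $r_3$ and wait in the silent mode. Thus each of $r_1,r_2,r_3$ can be set separately to any value allowed by (5). ∎

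### 3.2 Reaching the transfer limit of a line

Call a state *exceptional* if all prices coincide at all times along its solution in the silent mode. The sum in (2) vanishes along such a solution, so every schedule produces the same trajectory. From any other state in $\Omega$, the attacker can engage the ratchet.

**Lemma 4.** Let $12$, $23$ and $34$ be links. If $x\in\Omega$ is not exceptional, then $x\leadsto x'$ for some $x'\in\Sigma$.

*Proof.* We use the comparison of rest states in Lemma 8 of the Appendix. Call bus $j$ *active* if some bus linked to it has a different price.

Suppose that $j$ is active at a state in $\Omega$ with offsets $r$. By opening a channel into $j$ briefly and then waiting, we reach $X(r+\eta\mathbf e_j)\in\Omega$ for all $\eta$ in a nontrivial interval. By Lemma 8(2) with $I=\{j\}$, each difference $\lambda_j-\lambda_i$ with $i\ne j$ is strictly increasing in $\eta$. We can therefore choose $\eta$ so that all buses linked to $j$ become active.

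Since $x$ is not exceptional, some bus is active at some time in the silent mode. Repeating the step above along a path of links makes bus 3 active. We can thus reach two distinct rest states in $\Omega$ whose offsets differ only in $r_3$.

Run mode $\{12,23\}$ from each of these states. The two limits are distinct, satisfy $\lambda_1=\lambda_2=\lambda_3$, and share $r_4,\dots,r_n$. By Lemma 8(2) with $I=\{1,2,3\}$, they have different values of $\lambda_3-\lambda_4$. So we reach a rest state in $\Omega$ with $\lambda_1=\lambda_2=\lambda_3\neq\lambda_4$. We treat $\lambda_3>\lambda_4$, the other case being symmetric.

Open $4\to3$ briefly and then run mode $\{12\}$. Let $\Delta$ denote the change between the two rest states. Then

$$
\Delta\lambda_1=\Delta\lambda_2,\qquad\Delta r_1+\Delta r_2=0,\qquad\Delta r_3<0,\qquad\Delta r_i=0\quad(i\ge4).
$$

Lemma 8(1) gives $\Delta\lambda^\top T\Delta\lambda\le\Delta\lambda_3\Delta r_3$. Hence $\Delta\lambda_3\le0$ and $|\Delta\lambda|=O(|\Delta r_3|)$, so that $\lambda_3>\lambda_4$ persists if the opening is short.

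If $\Delta\lambda_1\le0$, then Lemma 8(2) with $I=\{1,2,3\}$, applied with the two states interchanged, would give $\Delta r_1,\Delta r_2<0$. This is impossible. Therefore $\Delta\lambda_1>0\ge\Delta\lambda_3$, and the new state lies in $\Sigma$. ∎

**Theorem 1.** Let Assumptions 1 and 2 hold, and let the gains be arbitrary. Let $x(0)\in\Omega$ be any state that is not exceptional, and let $\rho>0$. Then there is a schedule with finitely many switchings under which the solution of (1), (2) converges to a rest state with

$$
|\theta_i-\theta_j|>\frac\pi2-\rho\quad\text{on some line }ij .
$$

*Proof.* By Lemma 4 we reach a point of $\Sigma$. Suppose that $\lambda_2>\lambda_4$ there; otherwise, reverse the sign of $s$ below. Let $K'$ be $K$ with its first three diagonal entries set to zero. Starting at this point, solve

$$
\frac{d\theta}{ds}=\big(H(\theta)+K'\big)^{-1}Q^{-1}(\mathbf e_1+\mathbf e_2) \tag{6}
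$$

on its maximal interval $[0,s^*)$ in $\mathcal S$. Setting $\lambda(s)=Q\big(P+\nabla U(\theta(s))\big)$ gives a path of rest states.

Along this path, $d\theta/ds>0$ and $d\lambda/ds=\mathbf e_1+\mathbf e_2-QK'\,d\theta/ds$. Thus $\lambda_1$ and $\lambda_2$ increase at unit rate, $\lambda_3$ is constant, and $\lambda_4$ decreases. The path therefore stays in $\Sigma$. For $i\ge4$,

$$
\frac{dr_i}{ds}=\Big(\frac1{q_i}-T_iq_iK_i\Big)\frac{d\theta_i}{ds}=0 .
$$

By Lemmas 2 and 3, we can reach every point of the path.

Since $\nabla U$ is bounded, so is $\lambda_1(s)$, and hence $s^*<\infty$. If the path stayed in $\mathcal S_\rho$, the right-hand side of (6) would be bounded and the solution would extend beyond $s^*$. Some point $x^*$ of the path therefore has angles outside $\mathcal S_\rho$. Steer close to $x^*$ by a finite schedule, and use the silent mode from then on. By Lemma 1, the solution converges to a rest state as close to $x^*$ as we wish. ∎

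**Remark 2 (Nature of the attack).** The frequency is nominal at the final state, although one line carries nearly its maximal flow $\gamma_{ij}$. The proof also applies when $a_{ij}(\lambda_j-\lambda_i)$ is replaced by $\psi_{ij}(\lambda_j-\lambda_i)$, with $\psi_{ij}=\psi_{ji}$ smooth, odd, Lipschitz and strictly increasing. Limiting the size of the averaging term is therefore no defence.

### 3.3 Periodic attacks and delays

The schedule in Theorem 1 depends on the initial state. Instability can also be produced with no knowledge of the state.

**Theorem 2.** Let Assumption 1 hold and let $t_1>0$. Suppose that either

- (a) Assumption 2 holds and the gains are arbitrary, or
- (b) $12$, $23$ and $34$ are links, and $(T_1,\dots,T_n)$ lies outside a certain set of measure zero.

Then there is a periodic schedule, with all channels open for a time of at least $t_1$ in each period, under which $\bar x$ has a Floquet multiplier of modulus greater than one. There is a neighbourhood of $\bar x$ that almost every solution starting in it leaves. In case (b), if the links among buses $4,\dots,n$ connect those buses, all of these links can be left open permanently.

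*Proof.* We work with the linearised system, in deviations from $\bar x$. Let $F=\emptyset$ or, for the last assertion, let $F$ consist of the links among $4,\dots,n$. The $F$-rest states form a vector space whose dimension is the number of components of $F$. By Lemma 1(1), they are parametrised linearly by their $F$-sums.

The proof of Lemma 3 now applies with the links of $F$ open throughout, with mode $F$ in place of the silent mode, and with $F$-sums in place of offsets. It requires only that the response $y$, computed in mode $F$, is not identically zero.

*Sensitivity.* In case (a) this is Lemma 2. In case (b), put $b_C=\sum_{i\in C}\mathbf e_i/q_i$ and $T_C=\sum_{i\in C}T_i$ for each component $C$ of $F$. The perturbed solution converges to an $F$-rest state. Conservation of the $F$-sums shows that its angles satisfy

$$
\Big(H(\bar\theta)+\sum_C\frac{b_Cb_C^\top}{T_C}\Big)\theta=\frac{\mathbf e_3}{q_3},\qquad y(\infty)=\frac{\theta_2}{T_2q_2}-\frac{\theta_1}{T_1q_1}.
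$$

So $y(\infty)$ is a rational function of $T$. Replace $T$ by $T/\epsilon$ and let $\epsilon\to0$. Then $\epsilon\theta\to c\mathbf 1$ for some $c>0$, and $y(\infty)\to c\big((T_2q_2)^{-1}-(T_1q_1)^{-1}\big)$. The rational function is therefore nonzero, and it vanishes only on a set of measure zero.

*An expanding schedule.* There is an $F$-rest state $z$ with $\lambda_1=\lambda_2=1$, $\lambda_3=0$ and $\lambda_4<0$, whose $F$-sums vanish except for $r_1,r_2,r_3$. For $F=\emptyset$, its angles are the right-hand side of (6) at $\bar\theta$. In the other case, power balance fixes a negative common price for buses $4,\dots,n$, and a common rotation makes their $F$-sum zero.

Applied to the segment from $z$ to $2z$, Lemma 3 gives $z\leadsto2z$. Each manoeuvre is a transition matrix followed by the limit of the transition matrix of mode $F$, which exists by Lemma 1. The product of these matrices has the eigenvalue 2. Replacing the limits by long finite waits gives a finite schedule whose transition matrix $\Phi$ has an eigenvalue $\nu$ with $|\nu|>1$.

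*Adding perfect communication.* Let $R_\nu$ be the spectral projector of $\Phi$ for $\nu$. Let $E(t)$ be the transition matrix with all channels open. The analytic function $\operatorname{tr}(R_\nu E(t))$ is nonzero at $t=0$, and hence at some $t_2\ge t_1$. We can write

$$
\operatorname{tr}\big(\Phi^NE(t_2)\big)=\sum_{\nu'}p_{\nu'}(N)\,(\nu')^N ,
$$

where $\nu'$ ranges over the distinct eigenvalues of $\Phi$, the $p_{\nu'}$ are polynomials, and $p_\nu(0)\ne0$. This sequence is unbounded in $N$. So some $\Phi^NE(t_2)$ has an eigenvalue of modulus greater than one, and we take the corresponding schedule as the period.

Common rotations contribute only the eigenvalue 1, so the multiplier remains when they are factored out. By the centre-stable manifold theorem (Shub, 1987, Theorem III.7), the orbits of the nonlinear period map that stay near $\bar x$ lie on a $C^1$ manifold of positive codimension. This manifold has measure zero. ∎

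Once channels can fail individually, a restriction on the duration of DoS such as that of Weitenberg et al. (2018) is thus unavoidable for DAI control. Varying delays have a similar effect. Consider

$$
T_i\dot\lambda_i(t)=-\frac{\omega_i(t)}{q_i}+\sum_ja_{ij}\big(\lambda_j(t-\tau_{ij}(t))-\lambda_i(t)\big). \tag{7}
$$

**Proposition 1.** Let Assumption 1 hold, and let $q_i^{-1}<\frac12\sum_jq_j^{-1}$ for all $i$. For all gains there is $\bar\tau$ such that $\bar x$ is not stable for (1), (7) under piecewise continuous delays in $[0,\bar\tau]$. That is, suitable delays take some arbitrarily small initial histories to a fixed distance from $\bar x$.

*Proof.* Suppose that bus $i$ receives the constant $\bar\lambda+w_i$ on all its channels, and put $a_i=\sum_ja_{ij}$. For $w=0$, equation (4) gives $\dot W=-\omega^\top D\omega-\sum_ia_i(\lambda_i-\bar\lambda)^2$. By LaSalle's principle, the linearisation is Hurwitz modulo rotations. Its steady state $Jw$ has a common frequency $\omega_s$, with

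$$
\lambda_i-\bar\lambda=w_i-\frac{\omega_s}{q_ia_i},\qquad\omega_s\sum_j\Big(D_j+\frac1{q_j^2a_j}\Big)=\sum_j\frac{w_j}{q_j}.
$$

For the $2n$ inputs $w=\pm b(2\mathbf e_i-\mathbf 1)$ with $b>0$, the hypothesis gives $\pm\omega_s<0$. Hence $\pm(\lambda_i-\bar\lambda)\ge(1+2\epsilon)b$ for a fixed $\epsilon\in(0,1)$.

Put $C=1+\sqrt n\,\|J\|$. Choose first $t_0$ large and then $b_0$ small, so that the following holds for $b\le b_0$ and each of these inputs. A nonlinear solution starting within $Cb$ of $\bar x$ is within $\epsilon b$ of $\bar x+Jw$ after time $t_0$. In particular, it is again within $Cb$ of $\bar x$.

Suppose that every price has covered $[\bar\lambda-b,\bar\lambda+b]$ during the last $2nt_0$ time units. Delays of at most $\bar\tau=4nt_0$ then suffice to apply the $2n$ inputs in turn. At the end of this cycle, the same property holds with $(1+\epsilon)b$ in place of $b$. We can repeat the cycle until $b>b_0$. ∎

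## 4 Convergence under arbitrary loss and delay

The attacks above work because one end of a link can move without the other. On a lossy network, the two ends cannot be made to move simultaneously. We therefore let each end average with the message itself, and count the message as part of the state.

### 4.1 Token averaging

Choose a weight $v_e>0$ for each link $e$, and a processing time $h>0$. Each end of $e$ stores a *record* consisting of a counter and a price. Initially one end has counter 1 and the other has counter 0, the recorded prices are arbitrary, and no messages are in transit. Bus $i$ follows three rules.

1. It runs $T_i\dot\lambda_i=-\omega_i/q_i$ and $u_i=\lambda_i/q_i$.
2. It repeatedly sends its current record for $e$ to the other end of $e$, at arbitrary times.
3. Suppose that its counter for $e$ is $k$, that it receives a record $(k+1,\mu)$ for $e$, and that it has accepted no record for $e$ within the last $h$ time units. It then accepts the record, sets
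$$
\lambda_i^+=\frac{T_i\lambda_i+v_e\mu}{T_i+v_e}, \tag{8}
$$
and stores $(k+2,\lambda_i^+)$. It ignores all other messages.

The network may lose, delay, reorder, duplicate and replay messages in any way, with full knowledge of the state. It may not forge or alter them.

By induction, the two counters of a link are always consecutive, say $k$ and $k+1$. No record with a larger counter exists, and only one record with counter $k+1$ has ever been created. We call this record the *token* of $e$ and denote its price by $\mu_e$. Only the token can be accepted, and only by the end with counter $k$.

An acceptance, which we call an *exchange*, therefore replaces both $\lambda_i$ and $\mu_e$ by the mean (8). Exchanges alternate between the two ends, and the network affects nothing except their times. Simultaneous exchanges are processed in any order, and solutions are taken to be right-continuous.

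**Remark 3 (Relation to DAI control).** Suppose that the token crosses the link every $h$ time units and that $v_e=2ha_{ij}$. To first order in $h$, each round trip then adds $2ha_{ij}(\lambda_j-\lambda_i)$ to $r_i$. The controller is thus a discretisation of (2) when the network works well.

### 4.2 Decrease of the energy function

From now on the state is $x=(\theta,\omega_G,\lambda,\mu)$, the norm includes $|\mu|^2$, and $\bar x$ has $\mu_e=\bar\lambda$. We regard token $e$ as an extra vertex with price $\mu_e$ and offset $v_e\mu_e$. It is joined to its two buses by *half-links* $(i,e)$, and the *gap* of $(i,e)$ is $|\lambda_i-\mu_e|$. Rest states may have any token prices. For a set $F$ of half-links, $F$-rest states and $F$-sums are defined as before on this larger graph. Let

$$
V(x|x^*)=W(x|x^*)+\tfrac12\sum_ev_e(\mu_e-\mu_e^*)^2,\qquad V(t)=V(x(t)|\bar x).
$$

**Lemma 5 (Dissipation).** Let $x^*$ be an $F$-rest state. Between exchanges, $\frac{d}{dt}V(x|x^*)=-\omega^\top D\omega$. An exchange on $(i,e)\in F$ preserves the $F$-sums and decreases $V(x|x^*)$ by

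$$
\frac{T_iv_e}{2(T_i+v_e)}(\lambda_i-\mu_e)^2 .
$$

*Proof.* The first claim is (4) with $\dot r=0$. An exchange preserves $T_i\lambda_i+v_e\mu_e$. Since $\lambda_i^*=\mu_e^*$, it removes from $V$ exactly the contribution of the weighted variance of the two prices, which is the stated amount. ∎

The optimum is an $F$-rest state for every $F$, so $V(t)$ never increases. Fix $c\in(0,\bar c)$. As the angles do not jump, the set

$$
\Omega_c=\{x:\theta\in\mathcal S,\ V(x|\bar x)\le c\}
$$

is forward invariant. By compactness, its angles lie in $\mathcal S_\rho$ for some $\rho>0$. For states and rest states with angles in $\mathcal S_{\rho/2}$, the function $V(x|x^*)$ lies between two fixed positive multiples of $\|x-x^*\|^2$.

Dissipation controls only the squares of the individual jumps, so many small jumps might still add up to a large drift. The next lemma excludes this. Write $g=Q^{-1}\lambda-P-\nabla U(\theta)$ for the power mismatch.

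**Lemma 6 (Displacement bound).** There is a constant $C$, independent of the behaviour of the network, with the following property. Consider a solution in $\Omega_c$, let $t\ge s+1$, and put $\epsilon=\sqrt{V(s)-V(t)}$. Then

1. $|\omega(s)|+|g(s)|\le C\epsilon$;
2. $\|x(t')-x(s)\|\le C\epsilon$ for all $t'\in[s,t]$;
3. every half-link used in $(s,t]$ has gap at most $C\epsilon$ at time $s$.

The same holds for all solutions of the linearised system.

*Proof.* By Lemma 5, $\int_s^t|\omega|^2=O(\epsilon^2)$. Also, each exchange in $(s,t]$ closes a gap of at most $C_0\epsilon$, for a fixed $C_0$.

*The state is nearly at rest.* There are at most $2m(1+1/h)$ exchanges in $(s,s+1]$. Hence $\theta$, $\lambda$ and $g$ vary by $O(\epsilon)$ on this interval. Let $\psi$ be the translate to $[s,s+1]$ of a fixed smooth function that vanishes at both ends and has integral one. From $M\dot\omega+D\omega=g$ we get

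$$
\int_s^{s+1}\psi g=\int_s^{s+1}(\psi D-\dot\psi M)\,\omega=O(\epsilon).
$$

So $g=O(\epsilon)$ on $[s,s+1]$. It follows that $|\omega_G(s)|\le\int_s^{s+1}(|\omega_G|+|\dot\omega_G|)=O(\epsilon)$. At load buses, $\omega_i=g_i/D_i$. This proves the first claim.

*A nearby rest state.* Let $\delta\ge\epsilon$, and let $F$ be the set of half-links with gap at most $\delta$ at time $s$. On each component of $F$, replace all prices by one of them. Then add a common constant to all prices so that the result $(\lambda^*,\mu^*)$ satisfies $\mathbf 1^\top(Q^{-1}\lambda^*-P)=0$. Because $\mathbf 1^\top g(s)=O(\epsilon)$, each price changes by $O(\delta)$. Consequently $Q^{-1}\lambda^*-P$ is within $O(\delta)$ of $\nabla U(\theta(s))$.

The map $\nabla U:\mathbf 1^\perp\to\mathbf 1^\perp$ is a local diffeomorphism at every point of the compact set $\mathcal S_\rho\cap\mathbf 1^\perp$. So there is a fixed $\delta_0>0$ such that, for $\delta\le\delta_0$, these prices belong to an $F$-rest state $x^*$ with angles in $\mathcal S_{\rho/2}$ and $\|x^*-x(s)\|=O(\delta)$.

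By Lemma 5, $V(x|x^*)$ does not increase until the first exchange outside $F$. Up to that moment,

$$
\|x(t')-x(s)\|\le C_1\delta, \tag{9}
$$

where $C_1\ge1$ is a fixed constant.

*Choice of scale.* Put $L=2C_1+C_0$. There are only $2m$ gaps at time $s$. Hence, for some $k\in\{0,\dots,2m\}$, none of them lies in $(L^k\epsilon,L^{k+1}\epsilon]$. Take $\delta=L^k\epsilon$.

If $\delta>\delta_0$, then $\epsilon>L^{-2m}\delta_0$, and the remaining claims hold because $\Omega_c$ is bounded in $\|\cdot\|$. Otherwise, suppose that an exchange outside $F$ occurs in $(s,t]$. By (9), the first one closes a gap strictly larger than $(L-2C_1)\delta\ge C_0\epsilon$, which is impossible. So only half-links of $F$ are used, and (9) holds on all of $[s,t]$. Both claims follow from $\delta\le L^{2m}\epsilon$.

For the linearised system, the same proof works with $\delta_0=\infty$. ∎

### 4.3 Convergence to the optimal dispatch

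A link is *persistent* if, in each direction, messages sent at arbitrarily late times are eventually delivered. A *round* is an interval $(s,t]$ of length at least one in which every half-link is used. Let $N(t)$ be the largest number of disjoint rounds in $(0,t]$. Rounds may be arbitrarily long.

**Theorem 3.** Let Assumption 1 hold, let $T_i,v_e,h>0$ be arbitrary, and let $0<c<\bar c$. There are $\alpha,\beta,\rho>0$ such that the following hold under token averaging, for every $x(0)\in\Omega_c$ and every behaviour of the network.

1. The solution stays in $\Omega_c$, and its angles stay in $\mathcal S_\rho$.
2. The frequency deviation tends to zero, and $x(t)$ converges in $\|\cdot\|$ to a rest state whose prices agree across every persistent link. If the persistent links connect all buses, the limiting dispatch is optimal.
3. For all $t\ge0$,
$$
\|x(t)-\bar x\|\le\alpha\,\mathrm e^{-\beta N(t)}\,\|x(0)-\bar x\|.
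$$

*Proof.* The first claim was shown after Lemma 5.

For the second, note that $V(t)$ decreases to a limit $V(\infty)$. By Lemma 6, the quantities $|\omega(s)|$, $|g(s)|$ and $\sup_{t\ge s}\|x(t)-x(s)\|$ are at most $C\sqrt{V(s)-V(\infty)}$. Hence the solution converges to a rest state.

A persistent link has infinitely many exchanges. Otherwise, a message to the end awaiting the token, sent more than $h$ after the last exchange (or after time zero, if there is none), would be delivered and accepted. Exchanges alternate between the two ends, and their gaps tend to zero by Lemma 5. So both buses have the same limiting price as the token. If all bus prices agree, power balance forces them to equal $\bar\lambda$.

For the third claim, let $(s,t]$ be a round and put $\epsilon^2=V(s)-V(t)$. By Lemma 6, $\omega$, $g$ and all gaps are $O(\epsilon)$ at time $s$. The communication graph is connected, so all prices are within $O(\epsilon)$ of each other. Since $\mathbf 1^\top g=\sum_i(\lambda_i-\bar\lambda)/q_i$, they are within $O(\epsilon)$ of $\bar\lambda$. It follows that

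$$
\nabla U(\theta(s))-\nabla U(\bar\theta)=Q^{-1}(\lambda(s)-\bar\lambda\mathbf 1)-g(s)=O(\epsilon).
$$

Strong convexity of $U$ on $\mathcal S_\rho\cap\mathbf 1^\perp$ gives $|\Pi(\theta(s)-\bar\theta)|=O(\epsilon)$. Therefore $V(s)\le C'\epsilon^2$ for a fixed $C'>1$, that is,

$$
V(t)\le(1-1/C')\,V(s).
$$

Between rounds $V$ does not increase, and it is comparable to $\|x-\bar x\|^2$. The claim follows. ∎

**Remark 4 (DoS of any duration ratio).** Suppose that each channel delivers, within every window of length $t_w$, some message sent in that window. Then each link has an exchange in every interval of length $h+t_w$, and $N(t)\ge\lfloor t/(1+2h+2t_w)\rfloor$. Convergence is exponential however close to one the jammed fraction of time is. No two channels need ever be open together, and the controller need not know $t_w$.

**Remark 5 (Connectivity).** Nothing is assumed about the route that a message takes. If buses relay each other's records, Theorem 3 also covers one-way physical links, provided that those which keep working form a strongly connected graph. Some connectivity is needed: if exchanges across a cut cease, every rest state with prices constant on each side is stationary.

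### 4.4 Robustness to load fluctuations

An attacker might still hope to accumulate the effect of natural load fluctuations by timing the exchanges. To rule this out, replace $P$ by $P+d(t)$, with $d$ measurable and bounded.

**Lemma 7.** There is a constant $C$ such that, for every behaviour of the network, the response $z$ of the linearised system to $d$ from zero initial state satisfies $\sup_t\|z(t)\|\le C\|d\|_\infty$.

*Proof.* Let $|z|_V$ be the square root of the quadratic energy. It is equivalent to $\|z\|$, and the unforced evolution does not increase it. Let $z(t,s)$ be the response at time $t$ from zero state at time $s$. By variation of constants, $|z(t,s)|_V\le C_{-1}\|d\|_\infty$ whenever $t-s\le1$.

We show by induction on $k\ge0$ that $|z(t,s)|_V\le C_k\|d\|_\infty$ whenever the set $F$ of half-links used in $(s,t]$ has at most $k$ elements. The case $k=2m$ is the lemma.

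The disturbance does not change the offsets. Responses therefore stay in the subspace $E_F$ where all $F$-sums vanish. Call a subinterval *complete* if it has length at least one and uses every half-link of $F$.

Consider an unforced solution in $E_F$ that dissipates $\epsilon^2$ over a complete interval. By Lemma 6, its initial values of $\omega_G$, of $g$ and of the gaps in $F$ are $O(\epsilon)$. If these quantities all vanish, the state is an $F$-rest state with zero $F$-sums. Such a state is zero, by the proof of Lemma 1(1) with the token terms $v_e\mu_e^2$ added. These quantities therefore define a norm on $E_F$. It follows that a complete interval contracts $|\cdot|_V$ on $E_F$ by a factor $\zeta<1$. There are finitely many sets $F$, so one $\zeta$ serves for all.

Cut $(s,t]$ into successive shortest complete intervals and an incomplete remainder. Each piece either has length at most one, or misses a half-link of $F$ before its final instant. Exchanges do not increase $|\cdot|_V$. By the induction hypothesis, the response generated within each piece is therefore at most $C_{k-1}\|d\|_\infty$. Every later complete piece contracts it by $\zeta$. By superposition, we may take $C_k=\big(1+\frac1{1-\zeta}\big)C_{k-1}$. ∎

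**Theorem 4.** In the setting of Theorem 3, there are $\eta,\kappa>0$ such that, for every behaviour of the network, $\|x(0)-\bar x\|+\|d\|_\infty\le\eta$ implies

$$
\|x(t)-\bar x\|\le\alpha\,\mathrm e^{-\beta N(t)}\|x(0)-\bar x\|+\kappa\|d\|_\infty\qquad\text{for all }t\ge0 .
$$

*Proof.* Let $x^0$ be the solution with $d=0$, the same initial state and the same exchange times. Theorem 3 applies to it when $\eta$ is small, and gives $\|x^0-\bar x\|\le\alpha\eta$. The difference $z=x-x^0$ solves the linearised system from zero, with the disturbance

$$
d+\nabla U(\theta)-\nabla U(\theta^0)-H(\bar\theta)(\theta-\theta^0)=d+O\big((\eta+\|z\|)\,\|z\|\big).
$$

The function $Z(t)=\sup_{[0,t]}|z|_V$ starts at zero. It is continuous, because exchanges do not increase $|z|_V$. Lemma 7 and causality give $Z\le C(\|d\|_\infty+\eta Z+Z^2)$ for a fixed $C$. If $d\neq0$ and $\eta$ is small, this inequality fails at $Z=2C\|d\|_\infty$, so $Z$ never reaches that value. Adding the bound of Theorem 3 for $x^0$ completes the proof. ∎

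## 5 Example

Consider the four-bus case study of Weitenberg et al. (2018), in their numbering. Buses 1 and 2 are generators and buses 3 and 4 are loads. The lines are $12$, $23$ and $24$, with $\gamma_{ij}$ approximately $24.3$, $30.8$ and $21.2$ per unit. The links are $13$, $14$, $23$ and $34$. The remaining data that we need are

$$
D=I,\qquad Q=T^{-1}=\operatorname{diag}(1,\,0.75,\,1.5,\,0.5),\qquad P=(0,\,0,\,0.72,\,0.24).
$$

The optimal price is $\bar\lambda=0.192$. The optimal line flows have magnitudes $0.192$, $0.592$ and $0.144$, so all optimal line angles are below $0.02$ rad, and $\bar c>20$. The case study starts from the unloaded steady state $x(0)=0$, where $W<0.1$. This state is not exceptional, since $\dot\lambda_1(0)=0$ and $\dot\lambda_3(0)=0.72$.

Assumption 2(a) holds for the path of links $2,3,1,4$, because $\ell_{21}=4$ and $\ell_{31}=5$. By Theorem 1, blocking messages is enough to make DAI control settle with more than 21 per unit on some line. This is over 35 times the largest optimal flow.

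Now use token averaging with $v_e=1$ and $\mu_e(0)=0$, so that $V(0)<0.18$. A line angle of $0.2$ rad would alone contribute at least $\frac12\cdot21\cdot\cos(0.2)\cdot(0.2-0.02)^2>0.3$ to $V$. Hence all line angles stay below $0.2$ rad, whatever the network does.

## 6 Conclusions

Under a mild asymmetry condition, DAI control can be destabilised for all gains by message loss alone, and the loss can be arranged to load a line to its limit. Averaging with one token per link removes this weakness. The resulting controller has a safe region, a contraction factor per round and a disturbance gain that are all independent of the behaviour of the network.

The results concern lossless swing dynamics with quadratic costs and no generation limits. The attacks use knowledge of the model, and we have not bounded their duration. They also need a path of three links, which excludes star-shaped communication graphs and grids with fewer than four buses. The constants in Section 4 may grow quickly with the number of links, and forged messages must be excluded by authentication.

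It remains open whether message loss alone can force DAI control into sustained pole slipping, and whether token averaging extends to general convex costs with no condition on the gains.

## Appendix A Proofs and technical lemmas

**Lemma 8 (Comparison of rest states).** Let $x$ and $x'$ be rest states of (1), and let $\Delta$ denote the change from $x$ to $x'$.

1. $\Delta\lambda^\top\Delta r\ge\Delta\lambda^\top T\Delta\lambda$.
2. Let $x\ne x'$, and let $I$ be a nonempty proper subset of the buses. Suppose that $\Delta\lambda_i\ge0$ on $I$ and $\Delta r_i=0$ outside $I$. Then $\Delta r_i>0$ on $I$ and $\Delta\lambda_i<0$ outside $I$.

*Proof.* Let $\bar H$ be the mean of $H$ over the segment from $\theta$ to $\theta'$. It is a Laplacian of the grid with positive weights, and

$$
Q^{-1}\Delta\lambda=\bar H\Delta\theta,\qquad\Delta r=T\Delta\lambda+Q^{-1}\Delta\theta .
$$

Hence $\Delta\lambda^\top\Delta r=\Delta\lambda^\top T\Delta\lambda+\Delta\theta^\top\bar H\Delta\theta$, which gives the first claim.

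For the second, let $K_I$ be $K$ with the entries in $I$ set to zero. The vector $(\bar H+K_I)\Delta\theta$ has entries $\Delta\lambda_i/q_i\ge0$ on $I$ and vanishes elsewhere. It is nonzero because $x\neq x'$. So $\Delta\theta>0$, and the claim follows from the formula for $\Delta r$. ∎

*Proof of Lemma 1.* Two $F$-rest states with equal $F$-sums satisfy $\Delta\lambda^\top\Delta r=0$. By Lemma 8(1), $\Delta\lambda=0$. Then $\bar H\Delta\theta=0$, so $\Delta\theta$ is a multiple of $\mathbf 1$. Equality of the sums forces this multiple to be zero.

In mode $F$, equation (4) reads

$$
\dot W=-\omega^\top D\omega-\sum_{ij\in F}a_{ij}(\lambda_i-\lambda_j)^2 .
$$

So the solution stays in a sublevel set inside $\Omega(x^*)$. It is bounded, because conservation of $\mathbf 1^\top r$ also bounds the mean angle. By LaSalle's principle, its limit points are $F$-rest states. They all have the same $F$-sums, and therefore coincide.

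Finally, the map $\theta\mapsto TQ(P+\nabla U(\theta))+Q^{-1}\theta$ sends the angles of a rest state to its offsets. It is injective on $\mathcal S$ by the first claim, and its Jacobian $TQ(H+K)$ is invertible. The inverse function theorem gives the third claim. ∎

*Proof of Lemma 2.* Let $H$ be the Hessian at the rest state. In the silent mode the perturbation of $r$ equals $T_3\mathbf e_3$ at all times. The perturbation $\vartheta$ of the angles therefore solves

$$
M\ddot\vartheta+D\dot\vartheta+(H+K)\vartheta=\mathbf e_3/q_3
$$

from zero initial data, and $y=\vartheta_2/(T_2q_2)-\vartheta_1/(T_1q_1)$. Put $G(s)=(s^2M+sD+H+K)^{-1}$. If $y\equiv0$, taking Laplace transforms shows that $G_{13}/G_{23}$ is a positive constant.

Write $G^{-1}=Z(s)-A$, where $Z$ is diagonal and $A$ has zero diagonal. The entries of $A$ are positive on lines and zero elsewhere. For large real $s$,

$$
G=\sum_{k\ge0}(Z^{-1}A)^kZ^{-1}.
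$$

Thus $G_{i3}$ is a sum of positive terms, one for each walk along lines from bus 3 to bus $i$. Each $Z_j$ is a polynomial with positive leading coefficient, whose degree is the order of bus $j$. It follows that $G_{i3}(s)\sim c_is^{-\ell_{i3}}$ as $s\to\infty$, with $c_i>0$. In case (a), the ratio is therefore not constant.

In case (b), all walks other than the direct line contribute $O(s^{-6})$ in total. For $i=1,2$ this gives

$$
G_{i3}(s)=\frac{A_{i3}}{M_is^2Z_3(s)}\Big(1-\frac{D_i}{M_is}+O(s^{-2})\Big).
$$

Since $D_1/M_1\ne D_2/M_2$, the ratio is again not constant. ∎

## References

Anderson, R. J. and Spong, M. W. (1989). Bilateral control of teleoperators with time delay. *IEEE Trans. Automat. Control* 34.

Andreasson, M., Dimarogonas, D. V., Sandberg, H. and Johansson, K. H. (2014). Distributed control of networked dynamical systems: static feedback, integral action and consensus. *IEEE Trans. Automat. Control* 59.

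Bauschke, H. H. and Tung, T. T. (2026). Extending Meshulam's result on the boundedness of orbits of relaxed projections onto affine subspaces from finite to infinite-dimensional Hilbert spaces. arXiv:2602.00544.

Chazan, D. and Miranker, W. (1969). Chaotic relaxation. *Linear Algebra Appl.* 2.

Danzi, P., Stefanović, Č., Meng, L., Guerrero, J. M. and Popovski, P. (2016). On the impact of wireless jamming on the distributed secondary microgrid control. arXiv:1609.07368.

Güntürk, C. S. and Thao, N. T. (2019). Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements. arXiv:1901.07516.

Hadjicostis, C. N., Vaidya, N. H. and Domínguez-García, A. D. (2016). Robust distributed average consensus via exchange of running sums. *IEEE Trans. Automat. Control* 61.

Kempe, D., Dobra, A. and Gehrke, J. (2003). Gossip-based computation of aggregate information. *Proc. IEEE FOCS*.

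Kirchheim, B., Kopecká, E. and Müller, S. (2009). Do projections stay close together? *J. Math. Anal. Appl.* 350.

Koerts, F., van der Schaft, A. and De Persis, C. (2021). Secondary frequency control in power systems with arbitrary communication delays. *SIAM J. Control Optim.* 59.

Li, M., Watson, J. and Lestas, I. (2022). Distributed optimal secondary frequency control in power networks with delay independent stability. arXiv:2208.09687.

Meshulam, R. (1996). On products of contractions. *Discrete Math.* 154.

Schiffer, J., Dörfler, F. and Fridman, E. (2017). Robustness of distributed averaging control in power systems: time delays & dynamic communication topology. *Automatica* 80.

Shub, M. (1987). *Global Stability of Dynamical Systems*. Springer.

Simpson-Porco, J. W. (2020). On stability of distributed-averaging proportional-integral frequency control in power systems. arXiv:2003.04461.

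Simpson-Porco, J. W., Dörfler, F. and Bullo, F. (2013). Synchronization and power sharing for droop-controlled inverters in islanded microgrids. *Automatica* 49.

Stenning, N. V. (1976). A data transfer protocol. *Computer Networks* 1.

Trip, S., Bürger, M. and De Persis, C. (2016). An internal model approach to (optimal) frequency regulation in power grids with time-varying voltages. *Automatica* 64.

Weitenberg, E., De Persis, C. and Monshizadeh, N. (2018). Exponential convergence under distributed averaging integral frequency control. *Automatica* 98. arXiv:1608.03798.

Zhao, C., Mallada, E. and Dörfler, F. (2015). Distributed frequency control for stability and economic dispatch in power networks. *Proc. American Control Conference*.

Zholbaryssov, M. and Domínguez-García, A. D. (2018). Microgrid distributed frequency control over time-varying communication networks. *Proc. IEEE Conference on Decision and Control*.
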